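\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Open Problem}
\renewcommand{\labelenumi}{(\alph{enumi})}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\fq}{\mathbb F_q}
\newcommand{\F}{\mathbb F}
\newcommand{\Fm}{\mathbb F_{q^m}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}

\title{The list decoding capacity of $\mathbb F_{q^m}$-linear rank-metric codes}
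\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The list decoding capacity of $\mathbb F_{q^m}$-linear rank-metric codes of length $n$ is determined for every $q$ and every ratio between $m$ and $n$. At radius $r$ it equals $\min\{(1-r/m)(1-r/n),\,1-2r/m\}$. Below this rate, random codes have lists of constant size. Above it, all codes have lists of exponential size. As a consequence, no $\mathbb F_{q^m}$-linear MRD code with $n\geq m$, and in particular no Gabidulin code of square matrices, has polynomial lists at a radius exceeding half its minimum distance by more than a logarithmic term.
\end{abstract}

\bigskip

\section{Introduction}

A rank-metric code is a set of $m\times n$ matrices over $\fq$, or equivalently a subset of $(\Fm)^n$, in which the distance between two matrices is the rank of their difference \cite{delsarte,gabidulin}. The most studied codes are those which are linear over $\Fm$. They include the Gabidulin codes, and the maximum rank distance (MRD) codes arising from scattered polynomials \cite{sheekey} and scattered sequences \cite{BMNV}. A code of minimum distance $d$ corrects every error of rank smaller than $d/2$. In \emph{list decoding} one admits a larger radius $r$, and asks that every ball of radius $r$ contain few codewords.

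If linearity over $\Fm$ is not required, the trade-off between rate and radius is known. Ding \cite{ding} proved that the critical rate, called the \emph{list decoding capacity}, is
\[ R_0(m,n,r):=\Big(1-\frac rm\Big)\Big(1-\frac rn\Big). \]
Guruswami and Resch \cite{GR} showed that random $\fq$-linear codes of rate $R_0-\varepsilon$ have lists of size $O(1/\varepsilon)$. For $\Fm$-linear codes these methods only give a bound which is exponential in $m$, and the list decodability of such codes was left as an open problem in \cite{GR}. The known results go in two directions.
\begin{itemize}
\item[(N)] Gabidulin codes have exponential lists beyond a Johnson-type radius \cite{WZ}. When the parameters satisfy suitable divisibility conditions, this already happens just above half the minimum distance. This was proved by Raviv and Wachter-Zeh \cite{RWZ}, and extended to further families by Trombetti and Zullo \cite{TZ}. These last results depend on the presence of intermediate fields.
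\item[(P)] Guo, Xing, Yuan and Zhang \cite{GXYZ1,GXYZ2} proved that Gabidulin codes of rate $R$ with random evaluation points have lists of size $O(1/\varepsilon)$ at radius $(1-R-\varepsilon)n$, provided that $m$ is large enough compared with $n$; see also the recent work of Yuan and Zhu \cite{YZ} on arbitrary base fields. For fixed $R$, this radius can only be reached when $n/m=O(\varepsilon)$.
\end{itemize}
The explicit list decodable codes of \cite{GWX,XY,LXY} are linear only over a subfield. To the best of our knowledge, the capacity of $\Fm$-linear codes was not known for any fixed positive value of $n/m$. It was not even known whether Gabidulin codes with $n=m$ prime can be list decoded at a relative radius larger than $(1-R)/2$.

\medskip

In this paper we solve the problem for every $q$ and all ratios. We prove in Theorem \ref{thm:main} that the list decoding capacity of $\Fm$-linear codes is
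\begin{equation}\label{eq:capacity}
R^*(m,n,r):=\min\Big\{\Big(1-\frac rm\Big)\Big(1-\frac rn\Big),\ 1-\frac{2r}{m}\Big\}.
\end{equation}
Thus linearity over $\Fm$ has no cost precisely when $m\geq n+r$. At the other end, when $n\geq m$, list decoding of $\Fm$-linear codes has asymptotically no advantage over unique decoding. For instance, codes of $n\times n$ matrices of rate $1/9$ can be list decoded up to radius about $2n/3$ if they are $\fq$-linear, but only up to about $4n/9$ if they are $\mathbb F_{q^n}$-linear. The negative part holds in an exact form: by Corollary \ref{cor:MRD}, for every $\Fm$-linear MRD code with $n\geq m$ and every $d/2\leq r<d$, some ball of radius $r$ contains at least
\[ q^{2r-d+1} \]
codewords. For the special parameters treated in \cite{RWZ,TZ} and $r$ close to $d/2$, the lists found there are larger. Our bound, however, needs no arithmetic condition and no description of the code.

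The problem can be phrased in the language used by Bartoli, Marino, Neri and Vicino \cite{BMNV} to construct MRD codes. They study a whole sequence $\cG$ of multivariate linearized polynomials through one $\fq$-subspace $U_\cG$, and they identify decomposability of $U_\cG$ as an obstruction to evasiveness. We consider sequences of \emph{errors}, for which a long list means that $U_\cG$ has a large intersection with many hyperplanes. For the negative result, we split a codeword into a sequence of two words whose space lies in a suitable decomposable subspace. For the positive result, we show that every long list contains a short sequence which is almost determined by its supports. We call such sequences \emph{rigid}, and we count them. The two terms of \eqref{eq:capacity} appear as the two extreme cases of this count. The positive result is probabilistic and does not provide a decoding algorithm.

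We proceed as follows. Section \ref{sec:prelim} fixes the notation and proves two lemmas on polynomial expressions of bounded degree. In Section \ref{sec:large} we construct large lists in every $\Fm$-linear code. Section \ref{sec:rigid} deals with the existence and the number of rigid sequences. The capacity is determined in Section \ref{sec:capacity}, and Section \ref{sec:open} collects some open problems.

\section{Definitions and preliminary results}\label{sec:prelim}

Throughout the paper $q$ is a prime power, $\F:=\Fm$, $\Tr$ is the trace of $\F$ over $\fq$, and $[a]:=\{1,\ldots,a\}$. Affine spans and affine independence are always meant over $\F$.

\subsection{Rank-metric codes and list decoding}

The \textbf{rank} $\rk(e)$ of a word $e\in\F^n$ is the dimension of the $\fq$-span of its entries. We write $\rank$ for the usual rank of a matrix or linear map over $\F$. The \textbf{support} of $e$ is
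\[ \supp(e):=\{\Tr(\theta e) \,:\, \theta\in\F\}\subseteq\fq^n, \]
where the trace is applied entrywise. It is an $\fq$-subspace of dimension $\rk(e)$. For an $\fq$-subspace $S\subseteq \fq^n$, let $S_\F$ be its $\F$-span in $\F^n$. Then $e\in S_\F$ if and only if $\supp(e)\subseteq S$, and $(S\cap S')_\F=S_\F\cap S'_\F$.

An \textbf{$[n,k]_{q^m/q}$ code} is a $k$-dimensional $\F$-subspace $\cC$ of $\F^n$, with $k\geq1$. Its \textbf{rate} is $k/n$, and its \textbf{minimum distance} $d$ is the least rank of a nonzero codeword. It is an \textbf{MRD code} if $mk=\max\{m,n\}(\min\{m,n\}-d+1)$; see \cite{delsarte}.

\begin{definition}
The \textbf{list} of $y\in\F^n$ at radius $r$ is the set $\{c\in\cC : \rk(y-c)\leq r\}$. We denote by $\ell(\cC,r)$ the largest size of such a list.
\end{definition}

Since $\prod_{i\geq 1}(1-2^{-i})>1/4$, the number of $h$-dimensional subspaces of $\fq^n$ lies between $q^{h(n-h)}$ and $4q^{h(n-h)}$. If $r\leq\min\{m,n\}$ and $\dim S=r$, then $S_\F$ has $q^{mr}$ elements, and at least a quarter of them have support $S$. Therefore
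\begin{equation}\label{eq:ball}
\tfrac14\, q^{r(m+n-r)}\leq |\{e\in\F^n : \rk(e)\leq r\}|\leq 4q^{r(m+n-r)}.
\end{equation}
Note that $r(m+n-r)=(1-R_0)mn$. Similarly, we put
\[ \mu:=\max\{r(m+n-r),\,2rn\}=(1-R^*)mn. \]

A \textbf{random} $[n,k]_{q^m/q}$ code is one chosen uniformly. For fixed $\F$-independent words $c_1,\ldots,c_t$, it satisfies
\begin{equation}\label{eq:prob}
\Pr(c_1,\ldots,c_t\in\cC)=\prod_{i=0}^{t-1}\frac{q^{mk}-q^{mi}}{q^{mn}-q^{mi}}\leq q^{-tm(n-k)}.
\end{equation}

\subsection{Sequences and their subspaces}

A word $g\in\F^n$ can be regarded as the $\fq$-linear map $x\mapsto g\cdot x$ from $\fq^n$ to $\F$. When $m$ divides $n$, these maps are the linearized polynomials in $n/m$ variables of \cite{BMNV}. As in that paper, with a sequence $\cG=(g_1,\ldots,g_s)$ of words we associate the $\fq$-subspace
\[ U_\cG:=\{(g_1\cdot x,\ldots,g_s\cdot x) \,:\, x\in\fq^n\}\subseteq\F^s; \]
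see also \cite{randrianarisoa}. For $v\in\F^s$, the entries of $\sum_jv_jg_j$ span $v\cdot U_\cG:=\{v\cdot u: u\in U_\cG\}$. Hence
\begin{equation}\label{eq:dictionary}
\rk\Big(\sum_{j=1}^s v_jg_j\Big)=\dim_{\fq}(v\cdot U_\cG)=\dim_{\fq}(U_\cG)-\dim_{\fq}(U_\cG\cap v^\perp).
\end{equation}
So the words of small rank spanned by $\cG$ correspond to the hyperplanes which meet $U_\cG$ in a large subspace.

\subsection{Polynomial expressions of bounded degree}

For $z\in\F^s$ and an integer $D\geq0$, define the $\fq$-subspace
\[ P_D(z):=\{f(z) \,:\, f\in\fq[Z_1,\ldots,Z_s],\ \deg f\leq D\}\subseteq\F. \]
For $\eta>0$, let $D_0(s,\eta)$ be the least positive integer $D_0$ with $(1+\eta)^{D_0}>(D_0+1)^s$. The next two lemmas are finite versions of standard facts on F{\o}lner subspaces and ranks in algebras of polynomial growth; compare \cite{elek}. What matters for us is that $D_0$ does not depend on $m$.

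\begin{lemma}\label{lem:growth}
For every $z\in\F^s$ there exists $0\leq D<D_0(s,\eta)$ such that
\[ \dim_{\fq}P_{D+1}(z)\leq(1+\eta)\dim_{\fq}P_D(z). \]
\end{lemma}

\begin{proof}
Otherwise $\dim_{\fq}P_{D_0}(z)\geq(1+\eta)^{D_0}$, while there are at most $(D_0+1)^s$ monomials of degree at most $D_0$.
\end{proof}

\begin{lemma}\label{lem:transfer}
Suppose that $z,z'\in\F^s$ are zeros of exactly the same polynomials over $\fq$ of degree at most $D_0(s,\eta)$. Let $M(Z)$ be a matrix, of any size, whose entries are polynomials over $\fq$ of degree at most one. Then
\[ \rank M(z')\leq(1+\eta)\rank M(z). \]
\end{lemma}

\begin{proof}
Let $D$ be given by Lemma \ref{lem:growth} for $z$, and let $M$ have size $u'\times u$. The rule $f(z)\mapsto f(z')$ is a well-defined $\fq$-isomorphism $P_j(z)\to P_j(z')$ for $j\leq D+1$. It identifies the two maps
\[ M(z):P_D(z)^u\longrightarrow P_{D+1}(z)^{u'},\qquad M(z'):P_D(z')^u\longrightarrow P_{D+1}(z')^{u'}, \]
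so their images have the same $\fq$-dimension $\nu$.

The second map is injective on the vectors supported on a maximal set of $\F$-independent columns of $M(z')$. The image of the first map lies in the column space of $M(z)$, which projects injectively onto a suitable set of $\rank M(z)$ coordinates. Therefore
\[ \rank M(z')\cdot\dim_{\fq}P_D(z)\leq\nu\leq\rank M(z)\cdot\dim_{\fq}P_{D+1}(z), \]
and the claim follows from the choice of $D$.
\end{proof}

\section{Large lists from decomposable subspaces}\label{sec:large}

Fix $\gamma$ with $\F=\fq(\gamma)$, and put $X_a:=\langle 1,\gamma,\ldots,\gamma^{a-1}\rangle_{\fq}$, with $X_0=\{0\}$. We first show that the decomposable subspace $X_a\oplus X_b$ of $\F^2$ has many small projections.

\begin{lemma}\label{lem:decomposable}
Let $0\leq a,b\leq r$ and $s:=\min\{2r-a-b+1,\,m\}$. There are at least $q^s+1$ points $(\alpha:\beta)\in\mathbb P^1(\F)$ such that $\alpha X_a+\beta X_b$ has dimension at most $r$.
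\end{lemma}

\begin{proof}
Choose $0\leq i\leq r-a$ and $0\leq j\leq r-b$ with $i+j=s-1$. Let $N(i,j)$ be the number of coprime pairs $(u,v)$ of nonzero polynomials in one variable over $\fq$ with $\deg u\leq i$ and $\deg v\leq j$. Sorting all pairs of nonzero polynomials by their monic greatest common divisor, we get
\[ (q^{i+1}-1)(q^{j+1}-1)=\sum_{l=0}^{\min\{i,j\}}q^{l}N(i-l,j-l). \]
Hence
\[ N(i,j)=(q^{i+1}-1)(q^{j+1}-1)-q(q^i-1)(q^j-1)=(q-1)(q^{s}-1). \]
Up to scalars, and together with $(1:0)$ and $(0:1)$, these pairs give $q^s+1$ distinct ratios $(u:v)$.

If $(u:v)$ and $(u':v')$ are two of them, then $uv'-u'v$ is a nonzero polynomial of degree at most $s-1<m$, so it does not vanish at $\gamma$. Thus the points $(u(\gamma):v(\gamma))$ are well defined and distinct. Finally, $u(\gamma)X_a+v(\gamma)X_b\subseteq X_r$.
\end{proof}

\begin{theorem}\label{thm:large}
Let $\cC$ be any $[n,k]_{q^m/q}$ code, and let $f:=\lfloor m(n-k)/n\rfloor+1$. For every integer $r\geq f/2$ we have
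\[ \ell(\cC,r)\geq q^{\min\{2r-f+1,\ m\}}. \]
\end{theorem}

\begin{proof}
Since $k\geq 1$, we have $f\leq m$. The $\fq$-subspaces $\cC$ and $(X_f)^n$ of $\F^n$ have dimensions $mk$ and $nf$, and $mk+nf>mn$. So there is a nonzero codeword $c$ all of whose entries lie in $X_f$.

Put $a:=\lceil f/2\rceil$, $b:=\lfloor f/2\rfloor$ and $\omega:=\gamma^a$. Then $a,b\leq r$ and $X_f=X_a+\omega X_b$. Thus we can write
\[ c=g_1+\omega g_2, \]
where the sequence $\cG=(g_1,g_2)$ satisfies $U_\cG\subseteq X_a\oplus X_b$. By Lemma \ref{lem:decomposable} and \eqref{eq:dictionary}, we have $\rk(\alpha g_1+\beta g_2)\leq r$ for at least $q^s+1$ points $(\alpha:\beta)$, where $s=\min\{2r-f+1,m\}$. At least $q^s$ of them differ from $(1:\omega)$. For each of these, let $\lambda:=\alpha/(\omega\alpha-\beta)$. Then
\[ g_2-\lambda c=\frac{\alpha g_1+\beta g_2}{\beta-\omega\alpha} \]
has rank at most $r$. Distinct points give distinct values of $\lambda$, and hence distinct codewords $\lambda c$ in the list of $g_2$.
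\end{proof}

\begin{corollary}\label{cor:MRD}
Let $\cC$ be an $[n,k]_{q^m/q}$ MRD code with $n\geq m$ and minimum distance $d$. Then $\ell(\cC,r)\geq q^{2r-d+1}$ for every integer $r$ with $d/2\leq r<d$.
\end{corollary}

\begin{proof}
From $mk=n(m-d+1)$ we get $f=d$ in Theorem \ref{thm:large}. Moreover $2r-d+1<d\leq m$.
\end{proof}

\begin{remark}
Corollary \ref{cor:MRD} applies to all generalized Gabidulin codes with $n=m$, and to all the MRD codes defined by scattered polynomials or scattered sequences. For these codes, $\ell(\cC,r)\leq n^{O(1)}$ with $r<d$ forces $r\leq d/2+O(\log_q n)$.
\end{remark}

\section{Rigid sequences}\label{sec:rigid}

We now prepare the proof that Theorem \ref{thm:large} and the size of the balls are the only obstructions to list decoding. As in \cite{GXYZ1}, we fix the supports of the errors and view the errors themselves as solutions of an $\F$-linear system. When $m$ and $n$ are comparable, a union bound over all tuples of supports is too wasteful. We therefore have to balance the number of such tuples against the dimension of the space of solutions.

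\begin{definition}\label{def:rigid}
Let $1\leq t<a$. A sequence $\cE=(e_1,\ldots,e_a)$ of words has \textbf{type $(t,a)$} if $e_1,\ldots,e_{t+1}$ are affinely independent and every $e_i$ lies in their affine span. Its \textbf{coefficients} are the unique $v_{ij}\in\F$ such that
\[ e_i=\sum_{j=1}^{t+1}v_{ij}e_j,\qquad \sum_{j=1}^{t+1}v_{ij}=1\qquad (i\in[a]). \]
Writing $S_i:=\supp(e_i)$, we define
\begin{align*}
T(\cE)&:=S_1\cap\cdots\cap S_a,\\
\cK(\cE)&:=\Big\{(x_1,\ldots,x_{t+1})\in(\F^n)^{t+1} \,:\, \sum_{j=1}^{t+1}v_{ij}x_j\in(S_i)_\F\ \text{ for all } i\in[a]\Big\},\\
\Delta(\cE)&:=(e_2-e_1,\ldots,e_{t+1}-e_1).
\end{align*}
The sequence $\cE$ is \textbf{$\eta$-rigid} if
\[ \dim_\F\cK(\cE)\leq(t+1)\dim_{\fq}T(\cE)+\eta n. \]
\end{definition}

The space $\cK(\cE)$ always contains $(e_1,\ldots,e_{t+1})$ and $(T(\cE)_\F)^{t+1}$. Rigidity says that the latter subspace accounts for almost all of its dimension.

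\subsection{Existence of rigid sequences}

\begin{prop}\label{prop:existence}
For every integer $\tau\geq1$ and every $\eta>0$ there are integers $A=A(\tau,\eta)$ and $N=N(q,\tau,\eta)$ with the following property. For all $m$ and $n$, every set of $N$ words of $\F^n$ whose affine span has dimension at most $\tau$ contains an $\eta$-rigid sequence of type $(t,a)$, for some $t\leq\tau$ and $a\leq A$.
\end{prop}

\begin{proof}
Put $\kappa:=\eta/(4(\tau+1))$, and choose $A\geq\tau+1$ such that
\begin{equation}\label{eq:harmonic}
\sum_{a=\tau+1}^{A}\frac{\kappa}{a}>\tau+1.
\end{equation}
Let $\delta:=\kappa/A$ and $D_0:=D_0\big((\tau+1)(A+1),\,\delta/(\tau+1)\big)$.

Let $e_1,\ldots,e_N$ be the given words, with supports $S_1,\ldots,S_N$. Choose affine coordinates on their affine span. Let $w_i\in\F^{\tau+1}$ consist of a $1$, followed by the coordinates of $e_i$, followed by zeros if necessary. The $w_i$ are pairwise non-proportional, and their linear relations are exactly the affine relations among the $e_i$.

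For $I\subseteq[N]$, let $h(I):=\dim_{\fq}\bigcap_{i\in I}S_i$, and let $\rho(I)$ be the rank of the $\F$-linear map
\begin{equation}\label{eq:map}
\begin{array}{rcl}
\Hom_\F(\F^{\tau+1},\F^n)&\longrightarrow&\bigoplus_{i\in I}\F^n/(S_i)_\F\\[2pt]
\psi&\longmapsto&\big(\psi(w_i)+(S_i)_\F\big)_{i\in I}.
\end{array}
\end{equation}
Then $h(I)\leq n$ and $\rho(I)\leq(\tau+1)n$. A matrix of \eqref{eq:map} is obtained by stacking the Kronecker products $w_i\otimes H_i$, where $H_i$ is a matrix over $\fq$ with kernel $S_i$. In particular, its entries are $\fq$-linear forms in the coordinates of the $w_i$.

We colour each nonempty $I$ with $|I|\leq A+1$ by the following data:
\begin{enumerate}
\item the integers $\lfloor h(I)/(\delta n)\rfloor$ and $\lfloor\rho(I)/(\delta n)\rfloor$;
\item the dimension of $\langle w_i: i\in I\rangle_\F$;
\item the set of polynomials over $\fq$ of degree at most $D_0$ which vanish at the point $(w_i)_{i\in I}\in\F^{(\tau+1)|I|}$, where the indices are taken in increasing order.
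\end{enumerate}
The number of colours is bounded in terms of $q,\tau,\eta$. We apply Ramsey's theorem \cite{ramsey} successively to the subsets of size $1,\ldots,A+1$. If $N$ is large enough in terms of $q,\tau,\eta$, we find $2A$ indices among which any two subsets of the same size, at most $A+1$, have the same colour. We rename them $1,\ldots,2A$, keeping their order.

Let $V:=\langle w_1,\ldots,w_{2A}\rangle_\F$ and $t+1:=\dim_\F V$, so that $1\leq t\leq\tau$. Some $t+1$ of these vectors form a basis of $V$, and hence, by (b), any $t+1$ of them do. By \eqref{eq:harmonic} and the bound on $\rho$, there exists $a$ with $\tau+1\leq a\leq A$ and
\begin{equation}\label{eq:increment}
\rho([a+1])-\rho([a])\leq\frac{\kappa n}{a}.
\end{equation}
The sequence $\cE:=(e_1,\ldots,e_a)$ has type $(t,a)$, and we claim that it is $\eta$-rigid. Evaluation at $w_1,\ldots,w_{t+1}$ identifies $\cK(\cE)$ with
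\[ \cK:=\{\psi\in\Hom_\F(V,\F^n) \,:\, \psi(w_i)\in(S_i)_\F\ \text{ for all } i\in[a]\}. \]

Let $J:=\{a+1,\ldots,2a\}$. For $j,l\in J$, let $\rho_{j,l}$ be the rank of the map obtained from \eqref{eq:map}, with $I=[a]\cup\{j\}$, by replacing $w_j$ with $w_l$ and leaving $S_j$ unchanged. Every linear map on $V$ extends to $\F^{\tau+1}$. Hence the condition
\begin{equation}\label{eq:condition}
\psi(w_l)\in(S_j)_\F
\end{equation}
defines a subspace of $\cK$ of codimension $\rho_{j,l}-\rho([a])$. By (c), Lemma \ref{lem:transfer} applies to the points $(w_1,\ldots,w_a,w_j)$ and $(w_1,\ldots,w_a,w_l)$, with $\delta/(\tau+1)$ in place of $\eta$. Using this lemma, then (a), and then \eqref{eq:increment}, we obtain
\[ \rho_{j,l}\leq\rho([a]\cup\{j\})+\delta n\leq\rho([a+1])+2\delta n\leq\rho([a])+\frac{3\kappa n}{a}. \]

Now impose \eqref{eq:condition} for all $j\in J$ and all $l\in\{a+1,\ldots,a+t+1\}\subseteq J$. These $a(t+1)$ conditions define a subspace of $\cK$ of codimension at most $3\kappa(t+1)n$. The chosen $w_l$ form a basis of $V$, so every $\psi$ in this subspace takes values in $(\bigcap_{j\in J}S_j)_\F$. By (a), we have $h(J)\leq h([a])+\delta n$. Therefore
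\[ \dim_\F\cK\leq(t+1)h(J)+3\kappa(t+1)n\leq(t+1)h([a])+4\kappa(t+1)n. \]
Since $h([a])=\dim_{\fq}T(\cE)$ and $4\kappa(t+1)\leq\eta$, the sequence $\cE$ is $\eta$-rigid.
\end{proof}

\subsection{The number of rigid sequences}

A priori, the number of tuples of $a$ supports of dimension $r$ is about $q^{ar(n-r)}$. The following lemma shows that far fewer occur for sequences with given coefficients: the main term of the exponent does not depend on $a$.

\begin{lemma}\label{lem:supports}
For all $1\leq t<a$ and $\eta>0$ there is a constant $K=K(t,a,\eta)$ with the following property. Fix $v=(v_{ij})\in\F^{a\times(t+1)}$ and a subspace $T\subseteq\fq^n$ of dimension $h\leq r$. Let $\cE$ range over the sequences of type $(t,a)$ with coefficients $v$, with $T(\cE)=T$, and with all words of rank at most $r$. Then the tuple of supports $(S_1,\ldots,S_a)$ takes at most
\[ 2q^{(1+\eta)(t+1)(r-h+K)(n-h)} \]
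values.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:growth} to the point $v\in\F^{a(t+1)}$. We obtain subspaces $P=P_D(v)$ and $P'=P_{D+1}(v)$ of $\F$, of dimensions $p$ and $p'$, such that
\[ v_{ij}P\subseteq P'\quad\text{for all } i,j,\qquad p'\leq(1+\eta)p. \]
Moreover $1\leq p\leq p_0$, where $p_0$ depends only on $t,a,\eta$. Put
\[ K:=p_0+\log_2(2a),\qquad u:=\Big\lceil\frac{r-h+\log_2(2a)}{p}\Big\rceil, \]
so that $up\leq r-h+K$.

Fix a surjective $\fq$-linear map $\pi:\fq^n\to\fq^{n-h}$ with kernel $T$, and extend it $\F$-linearly. For $\cE$ as in the statement, the word $\bar e_i:=\pi(e_i)$ has support $\pi(S_i)$. Hence its entries span an $\fq$-subspace $W_i\subseteq\F$ of dimension at most $r-h$.

For $\theta=(\theta_1,\ldots,\theta_u)\in\F^u$, let $\Pi_\theta:=\theta_1P+\cdots+\theta_uP$. We call $\theta$ \emph{good} for $\cE$ if no nonzero $z\in W_1\cup\cdots\cup W_a$ satisfies $\Tr(z\Pi_\theta)=0$. For fixed $z\neq0$ and uniformly random $\theta$, the elements $z\theta_l$ are independent and uniform. Thus $\Tr(z\Pi_\theta)=0$ has probability $q^{-up}$, and $\theta$ fails to be good for $\cE$ with probability at most $aq^{r-h-up}\leq1/2$. Select one sequence $\cE$ for each tuple of supports which occurs. By averaging, we can fix a $\theta$ which is good for at least half of the selected sequences.

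Suppose that $\theta$ is good for $\cE$. Then every $\fq$-linear functional on $W_i$ has the form $z\mapsto\Tr(\xi z)$ with $\xi\in\Pi_\theta$. Consequently $\pi(S_i)=\supp(\bar e_i)$ is spanned by the vectors
\[ \Tr(\theta_l\zeta\bar e_i)=\sum_{j=1}^{t+1}\Tr\big(\theta_l(\zeta v_{ij})\bar e_j\big),\qquad l\in[u],\ \zeta\in P. \]
Here $\zeta v_{ij}\in P'$. So all the $\pi(S_i)$, and hence all the $S_i$, are determined by the vectors
\[ \Tr(\theta_l\zeta'\bar e_j)\in\fq^{n-h},\qquad l\in[u],\ j\in[t+1], \]
with $\zeta'$ in a fixed basis of $P'$. The number of these vectors is $(t+1)up'\leq(1+\eta)(t+1)(r-h+K)$, which gives the claim.
\end{proof}

\begin{prop}\label{prop:count}
Let $1\leq t<a$ and $0<\eta<1$. Suppose that $m$ and $n$ are large enough in terms of $t,a,\eta$, and let $r\leq\min\{m,n\}$. As $\cE$ ranges over the $\eta$-rigid sequences of type $(t,a)$ with all words of rank at most $r$, the tuple $\Delta(\cE)$ takes at most $q^{t(\mu+4\eta mn)}$ values.
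\end{prop}

\begin{proof}
Fix $h=\dim_{\fq}T(\cE)\in\{0,\ldots,r\}$. There are at most $q^{ma(t+1)}$ choices for the coefficients, and at most $4q^{h(n-h)}$ choices for $T=T(\cE)$. By Lemma \ref{lem:supports} and $r\leq m$, there are then at most
\[ 2q^{(t+1)(r-h)(n-h)+(t+1)(\eta mn+2Kn)} \]
choices for the supports.

The coefficients and the supports determine $\cK(\cE)$, and $\Delta(\cE)$ lies in the image of $\cK(\cE)$ under
\[ (x_1,\ldots,x_{t+1})\longmapsto(x_2-x_1,\ldots,x_{t+1}-x_1). \]
The kernel of this map contains $(x,\ldots,x)\in\cK(\cE)$ for every $x\in T_\F$. By rigidity, the image has $\F$-dimension at most $th+\eta n$. This leaves at most $q^{tmh+\eta mn}$ choices for $\Delta(\cE)$.

Altogether, the number of values is at most
\begin{equation}\label{eq:total}
8(r+1)\,q^{(t+1)(am+2Kn)}\cdot q^{(t+2)\eta mn}\cdot\max_{0\leq h\leq r}q^{G(h)},
\end{equation}
where
\[ G(h):=h(n-h)+tmh+(t+1)(r-h)(n-h). \]
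The coefficient of $h^2$ in $G$ is $t>0$, so the maximum is attained at $h=0$ or at $h=r$. We have
\[ G(0)=(t+1)rn\leq t\cdot 2rn,\qquad G(r)=r(n-r)+tmr\leq t\cdot r(m+n-r), \]
and hence $G(h)\leq t\mu$. For large $m$ and $n$ we also have $8(r+1)q^{(t+1)(am+2Kn)}\leq q^{\eta mn}$. The claim follows from \eqref{eq:total}, since $t+3\leq4t$.
\end{proof}

\begin{remark}
The case $h=r$ corresponds to errors with a common support. The case $h=0$, $t=1$ corresponds to the sequences $(g_1,g_2)$ of Section \ref{sec:large}, whose space lies in $X_r\oplus X_r$. There are exactly $q^{2rn}$ of these.
\end{remark}

\section{The list decoding capacity}\label{sec:capacity}

We first bound the affine dimension of the lists of a random code. This is the classical argument of Zyablov and Pinsker \cite{ZP}, used in the rank metric in \cite{ding}.

\begin{lemma}\label{lem:ZP}
Let $0<\varepsilon<1$, $\tau:=\lceil1/\varepsilon\rceil$, $r\leq\min\{m,n\}$ and $k/n\leq R_0(m,n,r)-\varepsilon$. With probability at least $1-4^{\tau+2}q^{-\varepsilon mn}$, every list at radius $r$ of a random $[n,k]_{q^m/q}$ code has an affine span of dimension at most $\tau$.
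\end{lemma}

\begin{proof}
Otherwise there are affinely independent words $e_1,\ldots,e_{\tau+2}$ of rank at most $r$ whose differences lie in the code. Let $\mu_0:=r(m+n-r)\leq mn$, so that $m(n-k)\geq\mu_0+\varepsilon mn$. By \eqref{eq:ball} and \eqref{eq:prob}, this event has probability at most
\[ 4^{\tau+2}q^{(\tau+2)\mu_0-(\tau+1)(\mu_0+\varepsilon mn)}\leq4^{\tau+2}q^{-\varepsilon mn}.\qedhere \]
\end{proof}

We can now prove the main result. Recall that $R^*$ is defined in \eqref{eq:capacity}.

\begin{theorem}\label{thm:main}
For every prime power $q$ and every $0<\varepsilon<1$ there are constants $L=L(q,\varepsilon)$ and $n_0=n_0(\varepsilon)$ such that the following hold for all $1\leq k\leq n$ and $1\leq r\leq\min\{m,n\}$.
\begin{enumerate}
\item If $k/n\geq R^*(m,n,r)+\varepsilon$, then every $[n,k]_{q^m/q}$ code $\cC$ satisfies $\ell(\cC,r)\geq\frac14q^{\varepsilon m}$.
\item If $k/n\leq R^*(m,n,r)-\varepsilon$ and $m,n\geq n_0$, then a random $[n,k]_{q^m/q}$ code $\cC$ satisfies $\ell(\cC,r)\leq L$ with probability at least $1-q^{-\varepsilon mn/4}$.
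\end{enumerate}
\end{theorem}

\begin{proof}
(a) Suppose first that $R^*=R_0$. By \eqref{eq:ball}, the average size of the list of $y\in\F^n$ is at least
\[ \tfrac14q^{r(m+n-r)-m(n-k)}\geq\tfrac14q^{\varepsilon mn}. \]
Suppose now that $R^*=1-2r/m$. Then the integer $f$ of Theorem \ref{thm:large} satisfies $f-1\leq2r-\varepsilon m$. In particular $f\leq2r$, and that theorem gives $\ell(\cC,r)\geq q^{\varepsilon m}$.

(b) Let $\tau:=\lceil1/\varepsilon\rceil$ and $\eta:=\varepsilon/8$. Let $A$ and $N$ be given by Proposition \ref{prop:existence}, and put $L:=N$. Since $R^*\leq R_0$, Lemma \ref{lem:ZP} applies. Assume that its conclusion holds for $\cC$, and that the list of some $y$ contains $N$ codewords $c$.

The corresponding words $y-c$ have rank at most $r$, and their affine span has dimension at most $\tau$. By Proposition \ref{prop:existence}, they contain an $\eta$-rigid sequence $\cE$ of type $(t,a)$, with $t\leq\tau$ and $a\leq A$. The $t$ words of $\Delta(\cE)$ are $\F$-independent and belong to $\cC$.

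By hypothesis, $m(n-k)\geq\mu+\varepsilon mn$. By Proposition \ref{prop:count} and \eqref{eq:prob}, for a fixed type the probability that $\cC$ contains such a tuple is at most
\[ q^{t(\mu+4\eta mn)-t(\mu+\varepsilon mn)}\leq q^{-\varepsilon mn/2}, \]
provided that $n_0$ is large enough. Hence
\[ \Pr\big(\ell(\cC,r)>L\big)\leq4^{\tau+2}q^{-\varepsilon mn}+\tau Aq^{-\varepsilon mn/2}. \]
Since $\tau$ and $A$ depend only on $\varepsilon$, the right-hand side is at most $q^{-\varepsilon mn/4}$ for a suitable $n_0(\varepsilon)$.
\end{proof}

Solving for the radius gives the following equivalent description.

\begin{corollary}\label{cor:radius}
Fix $q$, $0<R<1$ and $b>0$, and consider families of $[n,k]_{q^m/q}$ codes with $n\to\infty$, $n/m\to b$ and $k/n\to R$. The supremum of the $\varrho$ for which some such family has lists of bounded size at radius $\lfloor\varrho n\rfloor$ is
\[ \varrho^*=\min\Big\{\frac{1+b-\sqrt{(1-b)^2+4bR}}{2b},\ \frac{1-R}{2b}\Big\}. \]
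The supremum is the same for lists of size $q^{o(n)}$. It exceeds half the relative Singleton bound $(1-R)\min\{1,1/b\}$ if and only if $b<1$.
\end{corollary}

\begin{proof}
The first term $\varrho_0$ is the smaller root of $(1-\varrho)(1-b\varrho)=R$, and the second is the root of $1-2b\varrho=R$. Both left-hand sides decrease on $[0,\min\{1,1/b\}]$, and $\varrho_0$ is an interior point of this interval. So the first two claims follow from Theorem \ref{thm:main}.

If $b\geq1$, the second term equals half the relative Singleton bound. If $b<1$, the second term exceeds $(1-R)/2$. So does the first, because $1-R=\varrho_0(1+b-b\varrho_0)<2\varrho_0$.
\end{proof}

\begin{remark}
When $m<n+r$ there is an intermediate range of rates. If $R^*+\varepsilon\leq k/n\leq R_0-\varepsilon$, then Theorem \ref{thm:large} and Lemma \ref{lem:ZP} show that a random $[n,k]_{q^m/q}$ code satisfies
\[ q^{\varepsilon m}\leq\ell(\cC,r)\leq q^{\lceil1/\varepsilon\rceil m} \]
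with high probability. Thus, in this range, the exponential list size given by the earlier methods is of the correct order. As the rate increases, the list size of a random code passes from $O(1)$ to $q^{\Theta(m)}$, and then to $q^{\Theta(mn)}$.
\end{remark}

\section{Open problems}\label{sec:open}

We have determined the rates at which $\Fm$-linear rank-metric codes have small lists; see Theorem \ref{thm:main}. The constant $L(q,\varepsilon)$ comes from Ramsey's theorem and is very large.

\begin{problem}
Determine the dependence of the optimal list size in Theorem \ref{thm:main}(b) on $q$ and $\varepsilon$.
\end{problem}

The codes in Theorem \ref{thm:main}(b) are random, and they need not be MRD. On the other hand, Theorem \ref{thm:large} puts no further restriction on Gabidulin codes with $m>n$.

\begin{problem}
For fixed $n/m<1$, decide whether Gabidulin codes with suitable evaluation points attain the radius of Corollary \ref{cor:radius}. Find explicit $\Fm$-linear codes which attain it, together with an efficient decoding algorithm.
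\end{problem}

Finally, Corollary \ref{cor:MRD} leaves a window of logarithmic width above half the minimum distance. For the parameters in \cite{RWZ}, the lists are exponential inside this window as well.

\begin{problem}
Let $q$ be fixed and let $n=m$ be prime. Determine the order of magnitude of $\ell(\cC,r)$ for a Gabidulin code $\cC$, when $r-d/2$ is positive and bounded.
\end{problem}

\end{document}
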